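\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\db}{\overline{\partial}}
\newcommand{\into}{\mathbin{\lrcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Div}{div}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE A Short Proof of the Pointwise Basic Estimate\smallskip}

{\LARGE for the $\db$-Neumann Problem\footnote{\textbf{Mathematics Subject
Classification (2020):} Primary: 32W05, 35N15; Secondary: 31B05, 32A26.}}

\vspace{0.4in}

\textbf{Abstract}
\end{center}

R. M. Range proved that on a smoothly bounded pseudoconvex domain the suprema
of $f$, $\db f$ and $\db^{\ast}f$ control, up to a H\"older continuous
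remainder, the growth of the antiholomorphic and the complex tangential
derivatives of a $(0,q)$ form $f$ in the domain of $\db^{\ast}$. We derive
this theorem from elementary properties of the Laplacian, with no support
function and no Cauchy-Fantappi\'e kernel. The main step is an interior
gradient estimate on a ball in a complex tangent hyperplane. The proof shows
that pseudoconvexity is not needed. It also extends the range of exponents
from $\delta<1/3$ to $\delta<1/2$ for the complex tangential derivatives, and
from $\delta<1/2$ to $\delta<1$ for the normal components of $f$.

\section{Introduction}

On a pseudoconvex domain, the basic estimate of the $\db$-Neumann problem
bounds the $L^{2}$ norms of the antiholomorphic derivatives of a form
$f\in\dom(\db^{\ast})$, and of all first derivatives of its normal components,
by the $L^{2}$ norms of $f$, $\db f$ and $\db^{\ast}f$ ([2], [5]). This paper
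concerns its counterpart for supremum norms, which is due to Range [10].

We keep the notation of [10]. Let $D=\{r<0\}\subset\subset\mathbb{C}^{n}$ be a
domain, where $r\in C^{\infty}(\mathbb{C}^{n})$ and $dr\neq0$ on $bD$. Near a
point $P\in bD$ take smooth orthonormal $(1,0)$ forms
$\omega_{1},\dots,\omega_{n}$, the last of which is a multiple of
$\partial r$, and let $L_{1},\dots,L_{n}$ be the dual vector fields. Let $U$
be a neighborhood of $P$ so small that these frames are defined near
$\overline{U}$. The space $\mathfrak{D}_{qU}^{1}$ consists of the forms
$f=\sum_{J}^{\prime}f_{J}\overline{\omega}^{J}$ in
\[
\mathfrak{D}_{q}^{1}(D)=C_{(0,q)}^{1}(\overline{D})\cap\dom(\db^{\ast})
\]
whose support is a compact subset of $\overline{D}\cap U$. We write
$|\cdot|_{0}$ for the supremum norm over $D$ and $|\cdot|_{\delta}$ for the
H\"older norm of order $\delta$, both summed over the coefficients of a form.
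With $\vartheta$ the formal adjoint of $\db$, put
\[
Q_{0}(f)=|f|_{0}+|\db f|_{0}+|\vartheta f|_{0}.
\]

For strictly pseudoconvex domains, a-priori H\"older estimates in terms of
$Q_{0}$ go back to Lieb and Range ([7], [8]). Their method rests on
holomorphic support functions, which a weakly pseudoconvex domain need not
have ([6]). In [10] Range works with a non-holomorphic support function
instead. His proof requires a calculus of admissible kernels weighted by the
Levi form, followed by a case by case cancellation of the most singular terms
as in [7]. We know of no other proof in the literature. Here we obtain the
following statement from classical facts about harmonic functions.

\medskip

\textbf{Main Theorem.} \emph{Let $D$ be a bounded domain with smooth boundary,
and let $S^{bD}:C_{(0,q)}(bD)\rightarrow C_{(0,q)}^{\infty}(D)$ be the Poisson
integral, applied to each Cartesian coefficient. There are constants
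$C_{\delta}$ such that for $1\leq q\leq n$, all $f\in\mathfrak{D}_{qU}^{1}$
and all $z\in D\cap U$:}

\begin{enumerate}
\item[1)] $|f-S^{bD}(f)|_{\delta}\leq C_{\delta}Q_{0}(f)$ \emph{for}
$0<\delta<1$;

\item[2)] $|\overline{L_{j}}S^{bD}(f)(z)|\leq
C_{\delta}\dist(z,bD)^{\delta-1}Q_{0}(f)$ \emph{for $j\leq n$ and}
$0<\delta<1/2$;

\item[3)] $|L_{j}S^{bD}(f)(z)|\leq C_{\delta}\dist(z,bD)^{\delta-1}Q_{0}(f)$
\emph{for $j\leq n-1$ and} $0<\delta<1/2$;

\item[4)] $|f_{J}|_{\delta}\leq C_{\delta}Q_{0}(f)$ \emph{for $n\in J$ and}
$0<\delta<1$.
\end{enumerate}

\noindent\emph{The same estimates hold if $S^{bD}$ is the
Bochner-Martinelli-Koppelman (BMK) boundary integral.}

\medskip

In 2) and 3) the vector fields act on the coefficients with respect to the
frame $\overline{\omega}^{J}$. The theorem contains the Main Theorem of [10].
There the operator is the BMK integral, $bD$ is assumed pseudoconvex in $U$,
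and 3) and 4) are obtained for $\delta<1/3$ and $\delta<1/2$, respectively.
The bound $1/2$ in 3) cannot be raised, even for convex domains (Remark
\ref{sharp}).

The proof has three steps. Let $h$ be the Poisson integral of $f$. Both $f-h$
and the normal part of $f$ solve Dirichlet problems, and this gives 1) and 4)
(Section 3). The mean value property then shows that $\overline{L_{n}}h$ grows
more slowly than any negative power of the boundary distance (Section 4).
Finally, for any harmonic function,
\begin{equation}
\sum_{j<n}\frac{\partial^{2}h}{\partial z_{j}\partial\overline{z}_{j}}
=-\frac{\partial}{\partial z_{n}}
\Big(\frac{\partial h}{\partial\overline{z}_{n}}\Big).  \label{key}
\end{equation}
So this one derivative controls the Laplacian of $h$ along complex tangent
hyperplanes. In these hyperplanes $D$ contains balls whose radius is much
larger than the boundary distance, and the gradient estimate on such a ball
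gives 2) and 3) (Section 5).

Several of the ideas have a history. The ellipticity of the problem for the
normal component is a familiar part of the $L^{2}$ theory. Splitting off a
Poisson integral, and relating its $\overline{L_{n}}$ derivative to a second
order complex tangential operator, is the basis of the pseudodifferential
reduction to the boundary by Greiner and Stein [4] and by Chang, Nagel and
Stein [1]; we use (\ref{key}) as an elementary substitute for that relation.
Large complex tangential discs underlie Stein's theorem that H\"older
continuous holomorphic functions are twice as smooth in the complex tangential
directions ([12]; see also [11]). Proposition \ref{tan} carries this idea over
to harmonic functions for which only $\overline{L_{n}}h$ is controlled.

\section{The Dirichlet Problem}

Everything in this section is classical. Put $d(z)=\dist(z,bD)$; on $D$ this
function is comparable to $-r$. The constants implied by $\lesssim$ depend
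only on $D$, $r$, the frames and the exponents. The Poisson integral
$H\varphi$ is the harmonic function on $D$, continuous on $\overline{D}$, which
agrees with the continuous function $\varphi$ on $bD$.

If $v$ is of class $C^{2}$ on a closed ball $B\subset\mathbb{R}^{m}$ with
center $x$ and radius $R$, then
\begin{equation}
|\nabla v(x)|\leq C_{m}\Big(R^{-1}\sup_{B}|v|+R\sup_{B}|\Delta v|\Big).
\label{grad}
\end{equation}
This is a consequence of the maximum principle ([3], Section 3.4). In
particular, if $h$ is harmonic on $D$, then (\ref{grad}) applied to $h-h(z)$
gives
\begin{equation}
|\nabla h(z)|\lesssim|h|_{\alpha}\,d(z)^{\alpha-1},\qquad0\leq\alpha<1.
\label{harm}
\end{equation}
In the opposite direction, the Hardy-Littlewood lemma ([9], Chapter V, \S3)
states that
$|v|_{\alpha}\lesssim|v|_{0}+\sup_{D}d^{1-\alpha}|\nabla v|$ for
$v\in C^{1}(D)$ and $0<\alpha<1$.

We need one boundary estimate, whose proof we include for completeness.

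\begin{lemma}
\label{dir}Let $v\in C(\overline{D})$ vanish on $bD$. Suppose that
$\Delta v=g+\Div G$ on $D$ in the sense of distributions, where the function
$g$ and the vector field $G$ are bounded. Then
$|v|_{\alpha}\lesssim|g|_{0}+|G|_{0}$ for $0<\alpha<1$.
\end{lemma}

\emph{Proof.} Let $E$ be the fundamental solution of $\Delta$ on
$\mathbb{R}^{2n}$, and let $K$ be $E$ or one of its first derivatives. On
bounded sets $|K(x)|\lesssim|x|^{1-2n}$ and $|\nabla K(x)|\lesssim|x|^{-2n}$.
For $z,z^{\prime}\in\overline{D}$ and $\rho=|z-z^{\prime}|$, splitting the
integral at $|\zeta-z|=2\rho$ therefore gives
\begin{equation}
\int_{D}|K(z-\zeta)-K(z^{\prime}-\zeta)|\,dV(\zeta)
\lesssim\rho\,(1+|\log\rho|)\lesssim\rho^{\alpha}.  \label{pot}
\end{equation}
Extend $g$ and $G$ by zero and set $p=E\ast g+\sum_{k}(\partial_{k}E)\ast G_{k}$.
Then $|p|_{\alpha}\lesssim|g|_{0}+|G|_{0}$. By Weyl's lemma $v-p$ is harmonic
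on $D$, so $v=p-Hp$. It remains to show that $|Hp|_{\alpha}\lesssim1$ when $p$
is real and $|p|_{\alpha}\leq1$.

For $\xi\in bD$ let $\psi(z)=|z-\xi|^{\alpha}+\Lambda(-r(z))^{\alpha}$. On $D$
we have $\Delta|z-\xi|^{\alpha}\lesssim d^{\alpha-2}$, while
\[
\Delta(-r)^{\alpha}=-\alpha(1-\alpha)(-r)^{\alpha-2}|\nabla r|^{2}
-\alpha(-r)^{\alpha-1}\Delta r\leq-c\,d^{\alpha-2}
\]
on a collar $\{d<d_{0}\}$, with $c>0$. Choose $\Lambda$, independently of
$\xi$, so large that $\psi$ is superharmonic on the collar and $\psi\geq2$ on
the rest of $D$. The inequality $|Hp-p(\xi)|\leq\psi$ holds on $bD$ and off
the collar, hence on all of $D$ by the maximum principle. Given $z\in D$, take
for $\xi$ a nearest boundary point. Then $\psi\lesssim d(z)^{\alpha}$ on the
ball of radius $d(z)/2$ about $z$, so (\ref{grad}) gives
$|\nabla Hp(z)|\lesssim d(z)^{\alpha-1}$. Now apply the Hardy-Littlewood
lemma. $\blacksquare$

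\section{The Forms $f-Hf$ and $N\into f$}

Until Section 6, forms are written in the Cartesian basis
$d\overline{z}^{J}$, and $H$, $\Delta$ and vector fields act on their
coefficients in this basis. Let
\[
N=\sum_{j=1}^{n}\frac{\partial r}{\partial z_{j}}
\frac{\partial}{\partial\overline{z}_{j}},
\]
and let $\into$ denote contraction of a vector field with a form. A form
$f\in C_{(0,q)}^{1}(\overline{D})$ lies in $\dom(\db^{\ast})$ exactly when
$N\into f=0$ on $bD$ ([2]). In this section and the next we fix
$f\in\mathfrak{D}_{q}^{1}(D)$ and set
\[
u=f-Hf,\qquad w=N\into f.
\]
All coefficients of $u$ and of $w$ vanish on $bD$.

\begin{proposition}
\label{uw}For $0<\alpha<1$ one has
$|u|_{\alpha}+|w|_{\alpha}\lesssim Q_{0}(f)$.
\end{proposition}

\emph{Proof.} The distribution $\Delta f$ is a constant multiple of
$\db(\vartheta f)+\vartheta(\db f)$. Hence each coefficient $\varphi$ of $f$
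satisfies $\Delta\varphi=\Div G$ for some $G$ with $|G|_{0}\lesssim Q_{0}(f)$.
Since $\Delta u=\Delta f$, Lemma \ref{dir} gives the estimate for $u$. A
coefficient of $w$ is a sum of terms $a\varphi$ with
$a=\pm\partial r/\partial z_{j}$, and
\[
\Delta(a\varphi)=\Div(aG+2\varphi\nabla a)-\nabla a\cdot G-\varphi\,\Delta a.
\]
So Lemma \ref{dir} gives the estimate for $w$ as well. $\blacksquare$

\section{The Derivative $N(Hf)$}

For $z\in D$ we denote by $N_{z}$ the vector field with constant coefficients
which agrees with $N$ at $z$.

\begin{proposition}
\label{nor}For $0<\alpha<1$ and $z\in D$ one has
$|N(Hf)(z)|\lesssim d(z)^{\alpha-1}Q_{0}(f)$.
\end{proposition}

\emph{Proof.} Contraction of
$\db f=\sum_{k}d\overline{z}_{k}\wedge\partial f/\partial\overline{z}_{k}$
with $N_{z}$ gives Cartan's formula
$N_{z}\into\db f=N_{z}f-\db(N_{z}\into f)$. Thus
\begin{equation}
N_{z}(Hf)=N_{z}\into\db f+\db(N_{z}\into f)-N_{z}u.  \label{cartan}
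\end{equation}
Put $t=d(z)$ and average (\ref{cartan}) over the ball $B$ of radius $t/2$
about $z$. The left side is harmonic, so its average is $N(Hf)(z)$. The first
term on the right is $\lesssim Q_{0}(f)$. For the other two, note that by the
divergence theorem the average over $B$ of a first derivative of any
$v\in C^{1}(\overline{B})$ has modulus
$\lesssim t^{-1}\sup_{B}|v-v(z)|$. For $v=u$ this supremum is
$\lesssim t^{\alpha}Q_{0}(f)$ by Proposition \ref{uw}. The same holds for
$v=N_{z}\into f$, because $|N_{z}\into f-w|\lesssim t|f|_{0}$ on $B$.
$\blacksquare$

\section{The Complex Tangential Derivatives}

The remaining step concerns a single harmonic function.

\begin{proposition}
\label{tan}Let $0<\delta<1/2$, and let $h$ be a harmonic function on $D$ with
$|h|_{\delta}<\infty$. Suppose that
\[
|h|\leq A\quad\text{and}\quad|Nh|\leq A\,d^{2\delta-1}\quad\text{on }D.
\]
Then for every $z\in D$ and every unit $(1,0)$ vector $L$ with $Lr(z)=0$,
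\[
|\db h(z)|+|Lh(z)|\leq CA\,d(z)^{\delta-1},
\]
where $C$ depends only on $D$, $r$ and $\delta$.
\end{proposition}

\emph{Proof.} We may take $A=1$. Set
\[
M=\sup_{D}d^{1-\delta}|\db h|.
\]
By (\ref{harm}), $M$ is finite; this is the only use of the hypothesis
$|h|_{\delta}<\infty$.

Fix $z\in D$ with $t=d(z)\leq t_{0}$, where $t_{0}<1$ is small and depends
only on $D$, $r$ and $\delta$. A unitary change of coordinates preserves
$\Delta$, $N$ and the Euclidean length of $\db h$. We may therefore assume
that $\partial r/\partial z_{j}(z)=0$ for $j<n$. Then
$N_{z}=\lambda\,\partial/\partial\overline{z}_{n}$ with $|\lambda|\gtrsim1$.
Consider the $(2n-2)$-dimensional ball
\[
\Sigma=\{\zeta:\zeta_{n}=z_{n},\ |\zeta-z|\leq R\},\qquad R=t^{1-\delta}.
\]
By Taylor's formula, $|r-r(z)|\lesssim R^{2}=t\cdot t^{1-2\delta}$ on $\Sigma$.
Since $\delta<1/2$, it follows that $-r\geq-r(z)/2\gtrsim t$ on $\Sigma$ if
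$t_{0}$ is small enough. Hence there is a fixed $c\in(0,1)$ such that
$T=\{\zeta:\dist(\zeta,\Sigma)\leq ct\}$ is contained in $D$ and $d\geq ct$ on
$T$.

For $\zeta\in T$ we have $|\zeta-z|\leq2R$. As $N-N_{z}$ involves only
antiholomorphic derivatives,
\begin{equation}
\Big|\frac{\partial h}{\partial\overline{z}_{n}}(\zeta)\Big|
\lesssim|Nh(\zeta)|+R\,|\db h(\zeta)|
\lesssim t^{2\delta-1}+M\qquad(\zeta\in T).  \label{zn}
\end{equation}
Let $\nabla^{\prime}$ and $\Delta^{\prime}$ be the real gradient and the
Laplacian in the variables $z_{1},\dots,z_{n-1}$. Apply (\ref{grad}) to the
harmonic function $\partial h/\partial\overline{z}_{n}$ on the balls of radius
$ct$ centered at points of $\Sigma$. By (\ref{key}) and (\ref{zn}),
\[
|\Delta^{\prime}h|
=4\Big|\frac{\partial^{2}h}{\partial z_{n}\partial\overline{z}_{n}}\Big|
\lesssim t^{-1}(t^{2\delta-1}+M)\quad\text{on }\Sigma.
\]
Now apply (\ref{grad}) to the restriction of $h$ to $\Sigma$:
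\begin{equation}
|\nabla^{\prime}h(z)|\lesssim R^{-1}+R\,t^{-1}(t^{2\delta-1}+M)
=2t^{\delta-1}+Mt^{-\delta}.  \label{slice}
\end{equation}
(For $n=1$ this step is omitted.) The vector $L$ is a combination of the
$\partial/\partial z_{j}$ with $j<n$. So (\ref{zn}) and (\ref{slice}) give
\begin{equation}
t^{1-\delta}\big(|\db h(z)|+|Lh(z)|\big)\leq C_{1}(1+Mt^{1-2\delta}),
\label{absorb}
\end{equation}
with $C_{1}$ independent of $h$ and $z$.

Choose $t_{1}\in(0,t_{0}]$ with $C_{1}t_{1}^{1-2\delta}\leq1/2$. At the points
where $d(z)\geq t_{1}$, the left side of (\ref{absorb}) is bounded by a
constant $C_{2}$ independent of $h$, by (\ref{harm}) with $\alpha=0$. It is
therefore at most $C_{1}+C_{2}+M/2$ throughout $D$. In particular
$M\leq C_{1}+C_{2}+M/2$. Thus $M\leq2(C_{1}+C_{2})$, and the proposition holds
with $C=2(C_{1}+C_{2})$. $\blacksquare$

\section{Proof of the Main Theorem}

Let $f\in\mathfrak{D}_{qU}^{1}$ and $S^{bD}=H$. Part 1) is the estimate for
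$u$ in Proposition \ref{uw}.

For 2) and 3), let $0<\delta<1/2$ and let $h$ be a Cartesian coefficient of
$Hf$. The maximum principle gives $|h|\leq|f|_{0}$, and Proposition \ref{nor}
with $\alpha=2\delta$ gives $|Nh|\lesssim d^{2\delta-1}Q_{0}(f)$. Also
$|h|_{\delta}\leq|f|_{\delta}+|u|_{\delta}<\infty$, since $f$ is of class
$C^{1}$ on $\overline{D}$. So Proposition \ref{tan} applies with
$A\lesssim Q_{0}(f)$. Every $\overline{L_{j}}$ is of type $(0,1)$, and
$L_{j}r=0$ on $U$ for $j<n$. This proves 2) and 3) for the Cartesian
coefficients. The coefficients in the frame $\overline{\omega}^{J}$ are linear
combinations of these with smooth factors, and differentiating the factors
contributes only terms $\lesssim|f|_{0}$.

For 4), note that near $\overline{U}$ the field $\overline{L_{n}}$ is a smooth
multiple of $N$. If $n\in J$, then $\pm f_{J}$ is the coefficient of
$\overline{\omega}^{J\setminus\{n\}}$ in $\overline{L_{n}}\into f$. Hence
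$f_{J}$ is a linear combination of the coefficients of $w$ with fixed smooth
factors, which may be cut off outside $\overline{U}$. By Proposition \ref{uw},
$|f_{J}|_{\delta}\lesssim|w|_{\delta}\lesssim Q_{0}(f)$ for $0<\delta<1$.

It remains to pass to the BMK boundary integral $\widetilde{S}f$. Its kernel
is built from first derivatives of $E(\zeta-z)$, so $\widetilde{S}f$ has
harmonic coefficients. For $f\in\mathfrak{D}_{q}^{1}(D)$, the classical BMK
formula expresses each coefficient of $f-\widetilde{S}f$ as a fixed linear
combination of integrals
$\int_{D}(\partial_{k}E)(z-\zeta)\,g(\zeta)\,dV(\zeta)$, where $g$ is a
coefficient of $\db f$ or of $\vartheta f$ ([7]; [9], Chapter IV, \S1). By
(\ref{pot}), 1) holds for $\widetilde{S}$. Consequently the harmonic form
$\widetilde{S}f-Hf$ satisfies $|\widetilde{S}f-Hf|_{\delta}\lesssim Q_{0}(f)$
for $0<\delta<1$. By (\ref{harm}) all its first derivatives are
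$\lesssim d^{\delta-1}Q_{0}(f)$, so 2) and 3) hold for $\widetilde{S}$ too.
$\blacksquare$

\begin{remark}
\label{sharp}\normalfont Part 3) can fail for every $\delta>1/2$ on a convex
domain. In $\mathbb{C}^{3}$ take
$r=\operatorname{Re}z_{3}+|z_{1}|^{2}+\kappa(|z|^{2})$, where $\kappa$ is
smooth and convex, zero on $(-\infty,1]$ and positive elsewhere. Let $P=0$,
let $U$ lie in the unit ball, and let $\chi\in C_{0}^{\infty}(U)$ equal $1$
near $0$. The functions $g_{k}=\sqrt{k}\,z_{1}e^{kz_{3}}$ are holomorphic,
independent of $z_{2}$ and bounded by $1$ on $D$. Hence
$f_{k}=\chi g_{k}\,d\overline{z}_{2}$ belongs to $\mathfrak{D}_{1U}^{1}$, and
$Q_{0}(f_{k})$ is bounded in $k$. At $a_{k}=(0,0,-1/k)$ the boundary distance
is comparable to $1/k$, the vector $\partial/\partial z_{1}$ annihilates $r$,
and $\partial g_{k}/\partial z_{1}=\sqrt{k}/e$. For large $k$ the form
$f_{k}-S^{bD}(f_{k})$ is harmonic on the ball of radius $d(a_{k})/2$ about
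$a_{k}$. By (\ref{grad}) and 1) with exponent $3/4$, its gradient at $a_{k}$
is $O(k^{1/4})$. Thus $\sum_{j\leq2}|L_{j}S^{bD}(f_{k})(a_{k})|$ grows at
least like $\sqrt{k}$, whereas 3) would make it $O(k^{1-\delta})$.
\end{remark}

\bigskip

\noindent\textbf{References}

\begin{enumerate}
\item[{[1]}] Chang, D.-C., Nagel, A., and Stein, E. M.: Estimates for the
$\db$-Neumann problem in pseudoconvex domains of finite type in
$\mathbb{C}^{2}$. \textit{Acta Math.} \textbf{169} (1992), 153--228.

\item[{[2]}] Folland, G. B., and Kohn, J. J.: \textit{The Neumann Problem for
the Cauchy-Riemann Complex.} Princeton Univ. Press, 1972.

\item[{[3]}] Gilbarg, D., and Trudinger, N. S.: \textit{Elliptic Partial
Differential Equations of Second Order.} 2nd ed., Springer, 1983.

\item[{[4]}] Greiner, P. C., and Stein, E. M.: \textit{Estimates for the
$\db$-Neumann Problem.} Math. Notes 19, Princeton Univ. Press, 1977.

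\item[{[5]}] Kohn, J. J.: Subellipticity of the $\db$-Neumann problem on
pseudo-convex domains: sufficient conditions. \textit{Acta Math.}
\textbf{142} (1979), 79--122.

\item[{[6]}] Kohn, J. J., and Nirenberg, L.: A pseudo-convex domain not
admitting a holomorphic support function. \textit{Math. Ann.} \textbf{201}
(1973), 265--268.

\item[{[7]}] Lieb, I., and Range, R. M.: On integral representations and a
priori Lipschitz estimates for the canonical solution of the $\db$-equation.
\textit{Math. Ann.} \textbf{265} (1983), 221--251.

\item[{[8]}] Lieb, I., and Range, R. M.: Integral representations and
estimates in the theory of the $\db$-Neumann problem. \textit{Ann. Math.}
\textbf{123} (1986), 265--301.

\item[{[9]}] Range, R. M.: \textit{Holomorphic Functions and Integral
Representations in Several Complex Variables.} Springer, 1986.

\item[{[10]}] Range, R. M.: A pointwise a-priori estimate for the
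$\db$-Neumann problem on weakly pseudoconvex domains. \textit{Pacific J.
Math.} \textbf{275} (2015), 409--432; arXiv:1106.3132.

\item[{[11]}] Ravisankar, S.: Tangential Lipschitz gain for holomorphic
functions on domains of finite type. arXiv:1410.0313.

\item[{[12]}] Stein, E. M.: Singular integrals and estimates for the
Cauchy-Riemann equations. \textit{Bull. Amer. Math. Soc.} \textbf{79} (1973),
440--445.
\end{enumerate}

\end{document}
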